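\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{\large\bf STEIN'S METHOD VIA SUBMODULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove Berry--Esseen theorems for submodular functions of random sets, and in particular for the rank of a random subset of an arbitrary matroid. No form of locality is assumed. The error is bounded in terms of the second derivative of the mean, and has the optimal order for most values of the density. We treat two applications. For every matroid of rank $r$ with a transitive symmetry group, the weight of the minimum basis is within $C/\sqrt r$ of normal in the Kolmogorov metric, with $C$ absolute. For the Linial--Meshulam complex with face probability $c/n$, we obtain central limit theorems for the real Betti numbers at every $c$ above the critical value, and for the minimum spanning acycle.
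\end{abstract}

\section{Introduction}

We give Kolmogorov bounds in the normal approximation of set functions with diminishing returns. The basic example is the rank of a random family of vectors. Whether a new vector raises the rank may depend on the whole family, yet we show that the mean is the only quantity one has to estimate.

Our starting point is the work of Chen, Goldstein and R\"ollin \cite{CGR}. They combined Stein couplings \cite{CR} with the induction of Bolthausen \cite{Bo} to reach optimal rates under global dependence, their first example being the number of isolated vertices in the random graph $\mathrm{ER}(n,m)$. There the constraint on the number of edges is global, but the summands are explicit, and the variance term in the bound is estimated by following the effect of single edges. Other general methods also need spatial structure at some stage. This may be a dependency graph \cite{CSZ,Ja}, a radius of stabilization in the second order Poincar\'e inequalities of \cite{Ch,LP,LPS,LPY}, or the geometry of the plane, as in the recent central limit theorems of Su \cite{Su}. No such structure is known for the rank of a general sparse matrix, or for the Betti numbers of a mean field complex above its threshold.

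What the rank shares with the number of non-isolated vertices is that all its second differences have the same sign. The sum of their absolute values therefore has expectation equal to the absolute second derivative of the mean. To exploit this we need a bound that is linear in the \emph{first} absolute moments of the second differences. We obtain one by using a covariance identity twice, in place of bounding a variance. The price is a conditional concentration estimate. We derive it not by induction, but by counting the visits of an increasing chain to a short interval.

Several ingredients come from earlier work. The Stein coupling and the covariance identity are due to Chatterjee \cite{Ch}. The use of monotonicity to turn the remainder into a covariance is due to Shao and Zhang \cite{SZ}, and on Poisson space to Lachi\`eze-Rey, Peccati and Yang \cite{LPY}. The chain count is in the spirit of Lubell \cite{Lu}. That correlations of one sign can be summed is the idea behind Newman's central limit theorem \cite{Ne}. That they are small for most parameter values is the idea behind the pinning lemma of Montanari \cite{Mo}, used for the first order asymptotics of the rank in \cite{CEGHR}.

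We record what we need about Stein's equation. For $z\in\mathbb R$, the bounded solution $g$ of
\begin{equation}\label{stein}
g'(w)-wg(w)=\I[w\le z]-\Phi(z)
\end{equation}
satisfies $|g'|\le1$ and
\begin{equation}\label{psi}
g'=\psi_1-\psi_2+1-\Phi(z),\qquad \psi_1(w)=wg(w),\quad \psi_2(w)=\I[w>z].
\end{equation}
Both $\psi_1$ and $\psi_2$ are non-decreasing, are bounded by one in absolute value, and have total increase at most one \cite[Lemma 2.3]{CGS}. For any non-decreasing $\psi$ and any real $w$ and $h$,
\begin{equation}\label{mono}
\Big|\int_0^h(\psi(w+t)-\psi(w))\,dt\Big|\le h\,(\psi(w+h)-\psi(w)).
\end{equation}

\medskip\noindent\textbf{General Framework.} Let $E$ be a set with $N$ elements, and let $f$ be a function on its subsets with
\begin{equation}\label{incr}
f(\emptyset)=0,\qquad 0\le f(S\cup\{e\})-f(S)\le1 .
\end{equation}
We call $f$ \emph{submodular} if the increment in \eqref{incr} is non-increasing in $S\subset E\setminus\{e\}$, and \emph{supermodular} if it is non-decreasing. The integer valued submodular $f$ are exactly the rank functions of matroids. For these, $\cl(S)=\{e:f(S\cup\{e\})=f(S)\}$ is the closure, or span, of $S$.

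For a random variable $Y$ with variance $\sigma^2$, put $W=(Y-\E Y)/\sigma$, with $W=0$ if $\sigma=0$, and write
\[
d_K(Y)=\sup_z|\P[W\le z]-\Phi(z)|.
\]
We write $d_1(Y)$ for the Wasserstein distance between $W$ and the standard normal. Constants may differ between occurrences. Those called $C$ are absolute unless stated otherwise, and $C_\delta,c_\delta>0$ depend only on $\delta\in(0,1)$.

\subsection{Abstract approximation theorems}

Let $X$ be a finite vector of independent variables $X_i$, each taking finitely many values, and let $Y=F(X)$. Let $X'$ be an independent copy of $X$, and let $X^A$ be $X$ with $X_i$ replaced by $X_i'$ for $i\in A$. Define
\[
\kappa=\sum_{i\ne j}\E\big|F(X)-F(X^{\{i\}})-F(X^{\{j\}})+F(X^{\{i,j\}})\big|.
\]
Let $A_s$ contain each index with probability $s$, independently of everything else, and put
\[
Q_s=\sup_u\P\big[\,|F(X^{A_s})-u|\le1\ \big|\ X\big].
\]
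The following conditions involve two numbers $m\ge1$ and $K\ge1$.
\begin{itemize}
\item[\bf(S1)] Changing one coordinate changes $F$ by at most one, and $\sum_i\P[X_i\ne X_i']\le2m$.
\item[\bf(S2)] For all $0<s\le1$, we have $\P[Q_s>K/\sqrt{sm}\,]\le Km^{-3}$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Under {\rm(S1)}, $\sigma^2\le m$ and $d_1(Y)\le(\kappa+3m)/\sigma^3$. If {\rm(S2)} also holds, then
\[
d_K(Y)\le CK^3\,\frac{m+\kappa}{m^{3/2}},
\]
and $\sigma^2\ge m/(16K^2)$ whenever $m\ge16K^2$.
\end{theorem}

For submodular and supermodular functions, both $\kappa$ and (S2) can be read off from the mean.

\begin{theorem}\label{thm:bernoulli}
Let $f$ satisfy \eqref{incr}, and let $X\subset E$ contain each element independently with probability $p\le1/2$. Put $m=Np$, $Y=f(X)$ and $M(p)=\E Y$. Assume that either
\begin{itemize}
\item[\rm(i)] $f$ is submodular and $M(2p)-M(p)\ge\delta m$, or
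\item[\rm(ii)] $f$ is supermodular, $M(p)\ge\delta m$ and $p\le\delta/8$.
\end{itemize}
Then $c_\delta m\le\Var Y\le m$ for $m\ge C_\delta$, and
\begin{equation}\label{main}
d_K(Y)\le C_\delta\Big(\frac1{\sqrt m}+\frac{p^2|M''(p)|}{m^{3/2}}\Big).
\end{equation}
\end{theorem}

Since $M'$ is monotone with values in $[0,N]$, we have $\int_0^1|M''|\le N$. So if the hypothesis holds throughout $[p/2,p]$, and $Y_q$ denotes the variable at density $q$, then
\begin{equation}\label{average}
\frac1p\int_{p/2}^p d_K(Y_q)\,dq\le\frac{C_\delta}{\sqrt m}.
\end{equation}
When $Y$ is integer valued, the distribution function of $W$ is constant on intervals of length $1/\sigma$. Hence no rate better than $m^{-1/2}$ is possible at any density; compare \cite{En}.

The next result shows that the second term of \eqref{main} cannot be dispensed with, and that it vanishes away from first order phase transitions.

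\begin{theorem}\label{thm:criterion}
Consider a sequence of instances of Theorem \ref{thm:bernoulli} with $\delta$ fixed and $m\to\infty$.
\begin{itemize}
\item[\rm(a)] All limit laws of $m^{-1/2}(Y-\E Y,\,|X|-m)$ are Gaussian if and only if $p^2M''(p)=o(m^{3/2})$.
\item[\rm(b)] This condition holds, and so $d_K(Y)\to0$, if $M(tp)/m\to\gamma(t)$ for all $t$ in a neighbourhood of $1$ and $\gamma$ is differentiable at $1$.
\end{itemize}
\end{theorem}

For an example with a transition, take $f(S)=\frac12(|S|+\min\{|S|,m\})$. Then (i) holds with $\delta=1/2$, and the limit of $W$ is the standardization of $Z+\min\{Z,0\}$, with $Z$ standard normal.

There is a parallel result when the number of elements is fixed. Let $S_k$ be the set of the first $k$ terms of an independent sequence drawn from a law $\nu$ on $E$, and put
\[
a(k)=\E f(S_k),\qquad \ell(S)=\nu\{e:f(S\cup\{e\})=f(S)\}.
\]

\begin{theorem}\label{thm:fixed}
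Let $f$ be submodular and satisfy \eqref{incr}, let $m\ge2$, and assume that
\begin{equation}\label{fixedhyp}
a(2m)-a(m)\ge\delta m\quad\text{and}\quad
\P[\ell(S_{\lceil(1-\delta)m\rceil})<\delta]\le\delta^{-1}m^{-4}.
\end{equation}
Then
\begin{equation}\label{fixedbound}
d_K(f(S_m))\le C_\delta\Big(\frac1{\sqrt m}+\sqrt m\,\big|a(m)-2a(m-1)+a(m-2)\big|\Big).
\end{equation}
For a rank function, the second condition in \eqref{fixedhyp} may be replaced by $a(m)\le(1-\delta)m$.
\end{theorem}

The absolute second differences of $a$ sum to at most one. So \eqref{fixedbound} is again of order $m^{-1/2}$ on average over a range $[m/2,m]$ of sample sizes on which the hypothesis holds. The Appendix extends \eqref{fixedbound} to sampling without replacement when $m^2/N$ is bounded.

\begin{remark}
Let $E$ be the edge set of the complete graph on $n$ vertices, let $\nu$ be uniform, and let $f(S)$ be half the number of vertices covered by $S$. Then $a(k)=\frac n2(1-(1-2/n)^k)$ and $\ell(S)=\binom{2f(S)}2/\binom n2$. For $m\asymp n$, the bounded differences inequality gives \eqref{fixedhyp}. We recover the rate $n^{-1/2}$ of \cite{CGR} for isolated vertices in the central domain of $\mathrm{ER}(n,m)$.

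Next, take an $m\times n$ matrix over a finite field whose rows are independent and identically distributed, each with $k$ non-zero entries in uniformly random positions. Here $a(j+1)-a(j)\ge(1-k/n)^j$ and $a(m)\le n$. So for fixed $k$, Theorem \ref{thm:fixed} applies to the rank whenever $m/n$ stays in a compact subset of $(1,\infty)$, whatever the law of the entries.
\end{remark}

\subsection{Applications}

Our first application concerns the greedy algorithm. Give the elements of a matroid independent weights, and let $L$ be the least total weight of a basis. For the graphic matroid this is the length of the minimum spanning tree. On the complete graph, Frieze \cite{Fr} found the limit of $\E L$, and Janson \cite{Jn} proved asymptotic normality, without a rate. On boxes in $\mathbb Z^d$, Chatterjee and Sen \cite{CS} used percolation estimates to obtain a rate that is a small negative power of the side length. We know of no earlier result for general graphs or matroids.

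The variable $L$ is an integral of ranks over all densities, so that no exceptional parameter values remain. Its proof in Section \ref{sec:basis} is a direct one on Poisson space, based on the same second differences.

\begin{theorem}\label{thm:basis}
Consider a matroid of rank $r\ge1$ on $N$ elements, with independent weights that are either all uniform on $[0,1]$ or all standard exponential. Let $\theta_e$ be the probability that $e$ lies in the minimum basis. Then
\begin{equation}\label{basisbound}
C^{-1}\sum_e\theta_e^3\le\Var L\le C\sum_e\theta_e^3
\qquad\text{and}\qquad
d_K(L)\le C\,\frac{(\sum_e\theta_e^5)^{1/2}}{\sum_e\theta_e^3}.
\end{equation}
For exponential weights, $d_K(L)\to0$ along a sequence of matroids if and only if $\max_e\theta_e^2/\sum_e\theta_e^3\to0$.
\end{theorem}

\begin{remark}\label{rem:transitive}
Since $\sum_e\theta_e=r$, we have $\sum_e\theta_e^3\ge r^3/N^2$, and so
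\[
d_K(L)\le C\,Nr^{-3/2}\max_e\theta_e .
\]
If the automorphism group is transitive on $E$, then $\theta_e=r/N$ and
\[
d_K(L)\le C/\sqrt r .
\]
This order is attained by the free matroid with exponential weights, for which $L$ has a gamma law. In particular, the minimum spanning tree of a connected graph on $n$ vertices satisfies $d_K(L)\le C/\sqrt n$ if the graph is edge transitive, for instance complete. For any connected graph of average degree $\Delta$ it satisfies $d_K(L)\le C\Delta/\sqrt n$, which covers boxes in $\mathbb Z^d$.
\end{remark}

The second application is to the Linial--Meshulam complex \cite{LM,MW}. This complex has $n$ vertices and all faces of dimension below $d$, and it contains each $d$-face independently with probability $c/n$. Its non-trivial reduced Betti numbers over a field $\mathbb F$ are $\beta_{d-1}$ and $\beta_d$.

For $d\ge2$ put $\chi(t)=-(\log t)/(1-t)^d$ and $c_d^*=\chi(t^*)$, where $t^*$ is the root in $(0,1)$ of $(d+1)(1-t)+(1+dt)\log t=0$. Linial and Peled \cite{LiP} proved that, over $\mathbb R$, the ratio $\beta_d/\binom nd$ converges in probability to a limit $b(c)$. It vanishes for $c<c_d^*$, while for $c>c_d^*$
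\begin{equation}\label{LPlimit}
b(c)=ct(1-t)^d+\frac c{d+1}(1-t)^{d+1}-(1-t)>0,
\end{equation}
where $t$ is the smallest positive solution of $\chi(t)=c$. Central limit theorems for Betti numbers are known in models where they are close to face counts or are locally determined \cite{KM,YSA}. We know of none for this model with $c>c_d^*$.

If instead all $d$-faces carry independent uniform weights, the minimum spanning acycle is the minimum basis among the columns of the boundary matrix. Its weight $L_{n,d}$ is the total persistence of the associated filtration \cite{HS}. The asymptotics of the mean were found by Hino and Kanazawa \cite{HK}.

\begin{theorem}\label{thm:complex}
\leavevmode
\begin{itemize}
\item[\rm(a)] Let $d\ge2$ and $\mathbb F=\mathbb R$. For every $c>0$ other than $c_d^*$, we have $\Var\beta_{d-1}\asymp n^d$ and $d_K(\beta_{d-1})\to0$. The same holds for $\beta_d$ for every $c>c_d^*$.
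\item[\rm(b)] Let $d\ge2$, let $\mathbb F$ be any field, and let $0<c_1<c_2$. As $n\to\infty$,
\[
\int_{c_1}^{c_2}d_K(\beta_{d-1})\,dc\asymp n^{-d/2}.
\]
The same holds for $\beta_d$ if $c_1>c_d^*$.
\item[\rm(c)] For every field and all $n>d\ge1$, we have $d_K(L_{n,d})\le C\binom{n-1}d^{-1/2}$, and $\Var L_{n,d}$ is within absolute constant factors of $\binom{n-1}d(d+1)^2/n^2$.
\end{itemize}
\end{theorem}

We obtain the optimal rate for the Betti numbers only on average over $c$, and we do not determine the limit law at $c=c_d^*$.

\section{Minimum weight bases}\label{sec:basis}

We first recall three standard facts about a Poisson process $\eta$ with $\sigma$-finite intensity $\mu$; see \cite[Chapters 18 and 20]{LaP} and \cite[Section 2]{LPS}. Write $D_xF=F(\eta+\delta_x)-F(\eta)$. To form $\eta'$, choose $s$ uniformly in $[0,1]$, keep each point of $\eta$ with probability $s$, and add an independent Poisson process of intensity $(1-s)\mu$. Then $\eta'$ has the law of $\eta$. If $F,H\in L^2(\P)$ and $DF,DH\in L^2(\P\times\mu)$, then
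\begin{gather}
\Cov(F,H)=\E\int D_xH(\eta)\,\E\{D_xF(\eta')\mid\eta\}\,\mu(dx),\label{Pcov}\\
\int(\E D_xF)^2\mu(dx)\le\Var F\le\E\int(D_xF)^2\mu(dx).\label{Pvar}
\end{gather}
Moreover, for $u_x=u(\eta,x)$, duality and the moment bound for the Skorokhod integral give
\begin{equation}\label{Pdual}
\Big(\E\int u_xD_xH\,\mu(dx)\Big)^2\le\E H^2\cdot\E\Big\{\int u_x^2\,\mu(dx)+\iint(D_yu_x)^2\mu(dx)\mu(dy)\Big\}
\end{equation}
whenever the right hand side is finite.

\subsection{The greedy algorithm in continuous time}

Let $\eta$ be a Poisson process on $E\times(0,\infty)$ whose intensity $\mu$ is counting measure times Lebesgue measure. Let $E_v$ be the set of elements $e$ having a point $(e,t)$ with $t\le v$. Give $e$ the weight $\phi(t_e)$, where $t_e$ is the time of its first point. Here $\phi(t)=t$ in the exponential case and $\phi(t)=1-e^{-t}$ in the uniform case, so that $e^{-v}\le\phi'(v)\le1$.

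Let $f$ be the rank function. The greedy algorithm selects $f(E_v)$ elements by time $v$, and therefore
\[
L=\int_0^\infty(r-f(E_v))\phi'(v)\,dv .
\]
We work with $F=-L$. Let $\tau_e=\inf\{v:e\in\cl(E_v)\}$. For $x=(e,t)$,
\begin{equation}\label{first}
\xi_x:=D_xF=\int_t^\infty\I[v<\tau_e]\phi'(v)\,dv\in[0,(\tau_e-t)_+].
\end{equation}
Write $e\sim_ve'$ if adding $e$, adding $e'$, and adding both to $E_v$ each raise the rank by exactly one; the case $e=e'$ is allowed. For $y=(e',t')$,
\begin{equation}\label{second}
k(x,y):=-D_yD_xF=\int_{t\vee t'}^\infty\I[e\sim_ve']\phi'(v)\,dv\in[0,\tau_e].
\end{equation}
The kernel $k$ is symmetric. If $e\sim_ve'$, then each of the two elements lies in the closure of $E_v$ together with the other, so they enter the closure at the same time. Thus
\begin{equation}\label{same}
k(x,y)>0\quad\text{implies}\quad\tau_e=\tau_{e'}>0.
\end{equation}
Finally, put $h_e(v)=|\{e':e\sim_ve'\}|$ and $J_e=\int_0^\infty h_e(v)\,dv$. Since $h_e(v)=0$ for $v\ge\tau_e$, integrating \eqref{second} over $y$ gives
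\begin{equation}\label{row}
\bar k(x):=\int k(x,y)\,\mu(dy)\le\int_t^\infty v\,h_e(v)\,dv\le\tau_eJ_e\,\I[t<\tau_e].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
We use Lemmas \ref{lem:moments} and \ref{lem:kernel} below.

\medskip\noindent\textbf{The variance.} By \eqref{Pvar}, \eqref{first} and Lemma \ref{lem:moments},
\[
\sigma^2\le\sum_e\E\tau_e^3\le C\sum_e\theta_e^3.
\]
For $x=(e,t)$ with $t\le\theta_e/4$, restrict the integral in \eqref{first} to $[\theta_e/4,\theta_e/2]$. As $\theta_e\le1$, Lemma \ref{lem:moments} gives $\E\xi_x\ge c_0e^{-1/2}\theta_e/4$. The lower bound in \eqref{Pvar} now yields $\sigma^2\ge C^{-1}\sum_e\theta_e^3$.

\medskip\noindent\textbf{The Kolmogorov bound.} Let primes on $\xi$, $k$ and $\tau$ denote evaluation at $\eta'$, and put
\[
u_x=\xi_x\,\E\{\xi_x'\mid\eta\},\qquad U=\int u_x\,\mu(dx).
\]
By \eqref{Pcov}, $\E U=\sigma^2$. Let $W$ be the standardization of $F$, which has the same Kolmogorov distance to the normal as that of $L$. Every bounded function $H$ of $W$ has $DH\in L^2(\P\times\mu)$, because $\E\mu\{x:\xi_x>0\}\le\sum_e\E\tau_e<\infty$.

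With $g$ as in \eqref{stein}, apply \eqref{Pcov} to $H=g(W)$, and write
\[
D_xg(W)=\frac{\xi_x}\sigma g'(W)+\int_0^{\xi_x/\sigma}(g'(W+t)-g'(W))\,dt.
\]
By \eqref{psi} and \eqref{mono},
\[
|\P[W\le z]-\Phi(z)|\le\frac{\E|U-\sigma^2|}{\sigma^2}+\frac1{\sigma^2}\E\int u_x\,D_x\{\psi_1(W)+\psi_2(W)\}\,\mu(dx).
\]
In view of \eqref{Pvar} and \eqref{Pdual}, it suffices to bound each of
\begin{gather*}
R_1=\E\int u_x^2\,\mu(dx),\qquad R_2=\E\iint(D_yu_x)^2\mu(dx)\mu(dy),\\
R_3=\E\int\Big(\int D_yu_x\,\mu(dx)\Big)^2\mu(dy)
\end{gather*}
by $C\sum_e\theta_e^5$.

By the Jensen and Cauchy--Schwarz inequalities,
\[
R_1\le\E\int\xi_x^4\,\mu(dx)\le\sum_e\E\tau_e^5\le C\sum_e\theta_e^5.
\]
Adding $y$ to $\eta$ lowers $\xi_x$ by $k(x,y)$. It lowers $\E\{\xi_x'\mid\eta\}$ by $\E\{s\,k'(x,y)\mid\eta\}$, since the new point is kept with probability $s$. Both factors of $u_x$ remain non-negative, so
\[
|D_yu_x|\le\E\{k(x,y)\xi_x'+k'(x,y)\xi_x\mid\eta\}.
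\]
Now use Jensen's inequality, and apply Lemma \ref{lem:kernel} to each of the two terms, with the roles of $\eta$ and $\eta'$ reversed for the second. This bounds $R_2$ and $R_3$, and proves \eqref{basisbound}.

\medskip\noindent\textbf{The criterion.} Sufficiency follows from \eqref{basisbound}. For necessity, let the weights be exponential, and suppose that $\theta:=\max_e\theta_e\ge\epsilon\sigma$ along a subsequence, for some $\epsilon>0$.

Let $h$ be the number of elements outside $\cl(E_{\theta/2})$. By Lemma \ref{lem:moments}, $\P[h\ge1]\ge c_0$ and
\[
\E h\le8\theta^{-3}\sum_e\E\tau_e^3\le C\sigma^2\theta^{-3}\le C\epsilon^{-2}\theta^{-1}.
\]
Hence there is $R=R(\epsilon)$ such that $\mathcal A=\{1\le h\le R/\theta\}$ has probability at least $c_0/2$.

The process $\cl(E_v)$ is a Markov chain, and it leaves its state at time $\theta/2$ at rate $h$. So on $\{h\ge1\}$ we can write
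\[
L=L_0+\bar r\,\mathcal E/h,\qquad\bar r=r-f(E_{\theta/2})\ge1,
\]
where $\mathcal E$ is standard exponential and independent of $(L_0,\bar r,h)$. By Chebyshev's inequality there is an absolute $R'$ such that $\mathcal A\cap\{\mathcal E\le R',\ L\ge\E L-R'\sigma\}$ has probability at least $c_0/4$. The larger event $\mathcal A\cap\{L_0+\bar rR'/h\ge\E L-R'\sigma\}$ is independent of $\mathcal E$. Intersecting it with $\{\mathcal E\ge R'+t\}$ gives
\[
\P[L-\E L\ge(\epsilon t/R-R')\sigma]\ge\frac{c_0}4e^{-R'-t}\qquad\text{for all $t>0$.}
\]
For large fixed $t$ this exceeds twice the corresponding normal tail, so $d_K(L)$ does not tend to zero.
\end{proof}

\subsection{Technical results}

\begin{lemma}\label{lem:moments}
We have $\E\tau_e=\theta_e$, and for every integer $j\ge1$,
\[
\E\tau_e^j\le C_j\theta_e^j\quad\text{and}\quad\E J_e^j\le j!\,,
\]
where $C_j$ depends only on $j$. If $\theta_e>0$, then $\P[\tau_e>\theta_e/2]\ge c_0$ for an absolute $c_0>0$.
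\end{lemma}

\begin{proof}
Let $\zeta\in[0,\infty]$ be the time at which $e$ enters the closure of $E_v\setminus\{e\}$. It is independent of $t_e$, we have $\tau_e=t_e\wedge\zeta$, and $e$ is selected exactly when $t_e<\zeta$. So $\E\tau_e$ and $\theta_e$ both equal $\E(1-e^{-\zeta})$. If $\theta_e=0$, then $\tau_e=J_e=0$.

If $\tau_e>v+w$, then $e$ is spanned neither by the elements with a point in $(0,v]$, nor by those with a point in $(v,v+w]$. Hence $\P[\tau_e>v+w]\le\P[\tau_e>v]\P[\tau_e>w]$. With Markov's inequality this gives $\P[\tau_e>2i\theta_e]\le2^{-i}$ for integers $i\ge1$. The moment bounds for $\tau_e$ follow, and the last claim is then the Paley--Zygmund inequality.

The process $\I[\tau_e\le v]$ jumps exactly when a point $(e',v)$ with $e\sim_{v-}e'$ arrives, which happens at rate $h_e(v)$. Thus the conditional expectation of $\int_v^\infty h_e$, given the past up to time $v$, is at most one. Write
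\[
J_e^j=j!\int_{v_1<\dots<v_j}h_e(v_1)\cdots h_e(v_j)\,dv_1\cdots dv_j,
\]
and apply this bound successively to $v_j,\dots,v_1$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For any coupling of $\eta$ with a process $\eta'$ of the same law,
\[
\E\iint k(x,y)^2\xi_x'^2\,\mu(dx)\mu(dy)+\E\int\Big(\int k(x,y)\xi_x'\,\mu(dx)\Big)^2\mu(dy)\le C\sum_e\theta_e^5.
\]
\end{lemma}

\begin{proof}
By \eqref{first}, \eqref{second} and \eqref{row}, the first integral is at most $\sum_e\tau_e^2J_e\tau_e'^3$.

By the Cauchy--Schwarz inequality, the second is at most
\[
\iint k(x,y)\,\bar k(y)\,\xi_x'^2\,\mu(dx)\mu(dy).
\]
Where $k(x,y)>0$, with $x=(e,t)$ and $y=(e',t')$, relations \eqref{row} and \eqref{same} give
\[
\bar k(y)\xi_x'^2\le\tau_{e'}J_{e'}\xi_x'^2\le\tau_{e'}^3J_{e'}^2+\xi_x'^4/\tau_e .
\]
Multiply by $k(x,y)$, and integrate the first term over $x$ and the second over $y$, using \eqref{row} in both. Integrating over the remaining variable then gives the bound $\sum_e(\tau_e^5J_e^3+J_e\tau_e'^5)$. H\"older's inequality and Lemma \ref{lem:moments} complete the proof.
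\end{proof}

\section{The Linial--Meshulam complex}

Let $E$ be the set of all $N=\binom n{d+1}$ possible $d$-faces, and let $f(S)$ be the rank over $\mathbb F$ of the columns of the boundary matrix indexed by $S$. The full rank is $r=\binom{n-1}d$. If $X$ is the set of faces present, then
\[
\beta_{d-1}=r-f(X),\qquad\beta_d=|X|-f(X).
\]
With $p=c/n$ we have $m=Np=cr/(d+1)$.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We verify the hypotheses of Theorem \ref{thm:bernoulli} for large $n$, uniformly for $c$ in a compact interval $[c_1,c_2]$.

\medskip\noindent\textbf{Hypothesis (i), for $f$.} Fix a $d$-face $e$ and one of its $(d-1)$-faces. If no other chosen face contains the latter, then adding $e$ raises the rank. Hence $M'(q)\ge N(1-q)^n$, and $M(2p)-M(p)\ge m(1-2c_2/n)^n\ge\delta m$.

\medskip\noindent\textbf{Hypothesis (ii), for $|S|-f(S)$.} This function is supermodular and satisfies \eqref{incr}. The boundary matrix has integer entries, so $\beta_d$ over any field is at least its value over $\mathbb R$. Also $\E\beta_d$ increases with $c$. So if $c_1>c_d^*$, then \eqref{LPlimit} at $c_1$ gives $\E\beta_d\ge\delta m$. The requirement $p\le\delta/8$ holds for large $n$.

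\medskip The variance estimates in (a) and the upper bounds in (b) now follow from Theorem \ref{thm:bernoulli} and \eqref{average}. The lower bounds in (b) hold because the Betti numbers are integers with variance at most $m$.

For the rest of (a), note that $\beta_d\le|X|$, so the convergence to $b(c)$ also holds in mean. The limits $\gamma$ in Theorem \ref{thm:criterion}(b) are therefore $(d+1)b(tc)/c$ for $\beta_d$, and $t-(d+1)b(tc)/c$ for the rank. It remains to check that $b$ is differentiable at each $c>c_d^*$.

The derivative $\chi'(t)$ has the sign of $t-1-dt\log t$. This function is strictly concave, is negative near $0$, and vanishes at $1$ with slope $1-d<0$. So it has a single zero $t_0$ in $(0,1)$, and $\chi'<0$ on $(0,t_0)$. For $c>c_d^*\ge\chi(t_0)$, the smallest solution of $\chi(t)=c$ lies in $(0,t_0)$ and thus depends smoothly on $c$. This proves (a).

Permutations of the vertices act transitively on $E$ and preserve the rank. Hence $\theta_e=r/N=(d+1)/n$, and (c) follows from Theorem \ref{thm:basis}.
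\end{proof}

\section{Proof of Theorems \ref{thm:abstract}--\ref{thm:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
The bound $\sigma^2\le m$ is the Efron--Stein inequality.

Assume (S2) and $m\ge16K^2$. Since $Q_1=\sup_u\P[|Y-u|\le1]$ is not random and $Km^{-3}<1$, we have $Q_1\le K/\sqrt m$. Chebyshev's inequality then gives
\[
3/4\le\P[|Y-\E Y|\le2\sigma]\le(2\sigma+1)K/\sqrt m,
\]
so that $\sigma\ge\sqrt m/(4K)$. When $m<16K^2$, the Kolmogorov bound is trivial. From now on let $\sigma>0$.

\medskip\noindent\textbf{The Stein coupling.} Number the coordinates $1,2,\dots$, write $[i]=\{1,\dots,i\}$, and put
\[
D_i=F(X)-F(X^{\{i\}}),\qquad G_i=F(X^{[i-1]})-F(X^{[i]}).
\]
Interchanging $X_i$ and $X_i'$ preserves the joint law, reverses the signs of $D_i$ and $G_i$, and turns $Y$ into $Y-D_i$. As $\sum_iG_i=Y-F(X')$, for every function $h$
\[
\E\{(Y-\E Y)h(Y)\}=\sum_i\E\{G_ih(Y)\}=\frac12\sum_i\E\{G_i(h(Y)-h(Y-D_i))\}.
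\]
Define
\[
U_1=\frac12\sum_i\E\{D_iG_i\mid X\},\qquad U_2=\frac12\sum_i\E\{D_i|G_i|\mid X\}.
\]
Then $\E U_1=\sigma^2$ and $\E U_2=0$. For absolutely continuous $g$,
\begin{multline}\label{expand}
\E\{g'(W)-Wg(W)\}=-\frac{\Cov(U_1,g'(W))}{\sigma^2}\\
+\frac1{2\sigma}\sum_i\E\Big\{G_i\int_0^{-D_i/\sigma}(g'(W+t)-g'(W))\,dt\Big\}.
\end{multline}

Let $g$ solve \eqref{stein}. By \eqref{psi}, \eqref{mono} and the same interchange, the last term of \eqref{expand} is at most, in absolute value,
\[
\frac1{2\sigma^2}\sum_{l=1}^2\sum_i\E\{|G_i|D_i(\psi_l(W)-\psi_l(W-D_i/\sigma))\}
=\frac2{\sigma^2}\sum_{l=1}^2\Cov(U_2,\psi_l(W)).
\]
Up to an additive constant, each $\psi_l(W)$ is a mixture of indicators $\I[Y>u]$ with total mass at most one. Therefore
\begin{equation}\label{twocov}
d_K(Y)\le\frac{2\Gamma(U_1)+4\Gamma(U_2)}{\sigma^2},\qquad\text{where }\Gamma(U)=\sup_u|\Cov(U,\I[Y>u])|.
\end{equation}

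\medskip\noindent\textbf{A second covariance identity.} For functions $U$ and $H$ of $X$, the polynomial $s\mapsto\E\{U(X)H(X^{A_s})\}$ goes from $\E\{UH\}$ at $s=0$ to $\E U\,\E H$ at $s=1$. Differentiating it, and interchanging $X_j$ and $X_j'$ in the $j$th term, gives
\begin{multline}\label{cov}
\Cov(U,H)=\frac12\int_0^1\sum_j\E\Big\{\big(U(X)-U(X^{\{j\}})\big)\\
\times\big(H(X^{A_s\setminus\{j\}})-H(X^{A_s\cup\{j\}})\big)\Big\}\,ds.
\end{multline}

Take $H=\I[F>u]$. Let $\widehat X$ be formed like $X^{A_s}$, but using a further independent copy $X_j''$ in place of $X_j'$. Both arguments of $H$ in \eqref{cov} agree with $\widehat X$ outside coordinate $j$. So the second factor vanishes unless $|F(\widehat X)-u|\le1$. Given $X$ and $X_j'$, this event has probability at most $Q_s$. Hence
\begin{equation}\label{gamma}
\Gamma(U)\le\frac12\int_0^1\E\{\Lambda_UQ_s\}\,ds,\qquad
\Lambda_U=\sum_j\E\big\{|U(X)-U(X^{\{j\}})|\ \big|\ X\big\}.
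\end{equation}

\medskip\noindent\textbf{Bounding $\Lambda_U$.} Let $U$ be $U_1$ or $U_2$, and let $\omega(t)$ be $t$ or $|t|$ accordingly. Let a tilde indicate that $X_j$ has been replaced by $X_j''$. For $i\ne j$,
\[
|D_i\omega(G_i)-\widetilde D_i\omega(\widetilde G_i)|\le|D_i-\widetilde D_i|+|G_i-\widetilde G_i|.
\]
Each difference on the right is either zero or has the law of the $(i,j)$ second difference in the definition of $\kappa$. For $i=j$, the left hand side is at most $2\I[X_j\ne X_j'']$. Summing over $i$ and $j$,
\begin{equation}\label{L1}
\E\Lambda_U\le\kappa+2m.
\end{equation}

We also need a crude bound. The variable $\Xi=\sum_i\P[X_i\ne X_i'\mid X_i]$ is a sum of independent terms in $[0,1]$, with mean at most $2m$. Since $|U|\le\Xi/2$, we have $|U-\widetilde U|\le(\Xi+1)\I[X_j\ne X_j'']$. So $\Lambda_U\le\Xi(\Xi+1)$, and $\E\Lambda_U^2\le Cm^4$.

Split the expectation in \eqref{gamma} according to the event in (S2). Use \eqref{L1} where $Q_s\le K/\sqrt{sm}$, and the Cauchy--Schwarz inequality with $Q_s\le1$ elsewhere. This gives
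\[
\Gamma(U)\le\frac{K(\kappa+2m)}{\sqrt m}+Cm^2(Km^{-3})^{1/2}\le CK\,\frac{\kappa+m}{\sqrt m}.
\]
Together with \eqref{twocov} and the lower bound on $\sigma$, this proves the Kolmogorov bound.

For a $1$-Lipschitz test function, the solution of Stein's equation has $|g''|\le2$ \cite[Lemma 2.4]{CGS}. By \eqref{cov} and \eqref{L1}, the first term of \eqref{expand} is then at most $(\kappa+2m)/\sigma^3$ in absolute value. The second is at most $\sum_i\E\{|G_i|D_i^2\}/(2\sigma^3)\le m/\sigma^3$. This proves the Wasserstein bound.
\end{proof}

The following lemma is our source of Condition (S2). For $f$ as in \eqref{incr} and a law $\nu$ on $E$, define the drift
\[
\rho(S)=\sum_e\nu(e)\big(f(S\cup\{e\})-f(S)\big).
\]

\begin{lemma}\label{lem:chain}
Let $S^\circ\subset E$, and let $J$ be a non-negative integer random variable independent of the sequence $(S_k)$. Then for every $u$,
\[
\E\big\{\rho(S^\circ\cup S_J)\,\I[|f(S^\circ\cup S_J)-u|\le1]\big\}\le3\max_k\P[J=k].
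\]
\end{lemma}

\begin{proof}
The sequence $f_k=f(S^\circ\cup S_k)$ is non-decreasing, with steps at most one. So, by telescoping,
\[
\sum_k\I[|f_k-u|\le1](f_{k+1}-f_k)\le3.
\]
Taking expectations gives $\sum_k\E\{\rho(S^\circ\cup S_k)\I[|f_k-u|\le1]\}\le3$. Now weight the $k$th term by $\P[J=k]$.
\end{proof}

Below we use that
\begin{equation}\label{mart}
V_k=f(S_k)-\sum_{i<k}\rho(S_i)
\end{equation}
is a martingale with increments in $[-1,1]$. We also use the standard martingale inequalities in \cite{Mc}. In particular, if $H$ changes by at most one when an element is added, and $X$ is as in Theorem \ref{thm:bernoulli}, then
\begin{equation}\label{bern}
\P[|H(X)-\E H(X)|\ge t]\le2\exp\Big(-\frac{t^2}{2m+2t/3}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
We may assume $m\ge1$. Identify $X$ with its indicator vector, and let $\nu$ be uniform. Condition (S1) is immediate.

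\medskip\noindent\textbf{The value of $\kappa$.} For $i\ne j$ put $S=X\setminus\{i,j\}$ and
\[
\nabla_{ij}=f(S\cup\{i,j\})-f(S\cup\{i\})-f(S\cup\{j\})+f(S).
\]
The $(i,j)$ second difference in $\kappa$ equals $(X_i-X_i')(X_j-X_j')\nabla_{ij}$, while $M''(p)=\sum_{i\ne j}\E\nabla_{ij}$. All the $\nabla_{ij}$ have the same sign, so
\begin{equation}\label{kappa}
\kappa=4p^2(1-p)^2|M''(p)|.
\end{equation}

\medskip\noindent\textbf{The drift.} We claim that
\begin{equation}\label{drift}
\P[\rho(X)<\delta/8]\le C_\delta e^{-c_\delta m}.
\end{equation}

In case (i), form $X^+$ by adding each element to $X$ independently with probability $p/(1-p)$, and put $H(X)=\E\{f(X^+)\mid X\}-f(X)$. Then $\E H(X)=M(2p)-M(p)\ge\delta m$, and submodularity gives $H(X)\le2m\rho(X)$. Also $H$ is a difference of two functions with increments in $[0,1]$. So \eqref{drift} follows from \eqref{bern}.

In case (ii), write $X=S_J$, where $J$ is Poisson with mean $-N\log(1-p)\le1.1m$. By supermodularity, $\rho(S_i)\le\rho(X)+J/N$ for $i\le J$; the last term accounts for the elements of $X$. Hence, by \eqref{mart},
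\[
f(X)\le V_J+J(\rho(X)+J/N).
\]
Outside an event of probability $C_\delta e^{-c_\delta m}$ we have
\[
J\le2m,\qquad\max_{k\le2m}|V_k|\le\delta m/8,\qquad f(X)\ge7\delta m/8.
\]
Then $\rho(X)\ge3\delta/8-2p\ge\delta/8$.

\medskip\noindent\textbf{Condition (S2).} Given $X$, the set $X^{A_s}$ has the law of $S^\circ\cup S_J$. Here $S^\circ$ is obtained from $X$ by deleting each element independently with probability $s(1-p)/(1-sp)$, and $J$ is an independent Poisson variable with mean $-N\log(1-sp)\ge sm$. Indeed, in both constructions the elements behave independently, an absent one appears with probability $sp$, and a present one disappears with probability $s(1-p)$.

As $\max_k\P[J=k]\le(sm)^{-1/2}$, Lemma \ref{lem:chain} gives
\[
Q_s\le\frac{24}{\delta\sqrt{sm}}+\P[\rho(X^{A_s})<\delta/8\mid X].
\]
The set $X^{A_s}$ has the law of $X$. So by \eqref{drift} and Markov's inequality, the last term exceeds $m^{-1/2}$ with probability at most $C_\delta m^{-3}$. Thus (S2) holds with $K=C_\delta$, and Theorem \ref{thm:abstract} and \eqref{kappa} finish the proof.
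\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(a) Write $(\bar Y,\bar N)=m^{-1/2}(Y-\E Y,|X|-m)$.

Suppose that $p^2M''(p)=o(m^{3/2})$, and pass to a subsequence along which the covariance matrix of $(\bar Y,\bar N)$ converges. For $|\alpha|+|\alpha'|\le1$, the variable $\alpha Y+\alpha'|X|$ satisfies (S1), and by \eqref{kappa} its value of $\kappa$ is $o(m^{3/2})$. Either its variance is $o(m)$, or the Wasserstein bound of Theorem \ref{thm:abstract} tends to zero. By the Cram\'er--Wold device, the limit is Gaussian.

Conversely, differentiating the weights $p^{|S|}(1-p)^{N-|S|}$ twice gives
\begin{align*}
p^2(1-p)^2M''(p)&=\Cov\big(Y,(|X|-m)^2\big)-(1-2p)\Cov(Y,|X|)\\
&=m^{3/2}\,\E\{\bar Y\bar N^2\}+O(m).
\end{align*}
As $\bar Y$ is bounded in $L^2$ and $\bar N$ in $L^8$, the products $\bar Y\bar N^2$ are uniformly integrable. If all limit laws are Gaussian, then they are centred Gaussian, and so $\E\{\bar Y\bar N^2\}\to0$.

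(b) Let $\bar f(k)$ be the average of $f$ over the subsets of size $k$. The slopes $\lambda_k=\bar f(k+1)-\bar f(k)$ are monotone and lie in $[0,1]$. With $B$ binomial with parameters $N-2$ and $p$,
\[
|M''(p)|=N(N-1)\sum_k\P[B=k]\,|\lambda_{k+1}-\lambda_k|.
\]
Fix a small $\epsilon>0$. We have $\P[B=k]\le C/\sqrt m$ for all $k$, and $\P[|B-m|>\epsilon m]=o(m^{-1/2})$. Hence
\[
\frac{p^2|M''(p)|}{m^{3/2}}\le C\,\big|\lambda_{\lfloor(1+\epsilon)m\rfloor+1}-\lambda_{\lceil(1-\epsilon)m\rceil}\big|+o(1).
\]
By \eqref{incr}, $|\bar f(\lfloor tm\rfloor)-M(tp)|\le\sqrt{tm}+1$, so $\bar f(\lfloor tm\rfloor)/m\to\gamma(t)$. By monotonicity of the slopes, the limit superior of the right hand side above is at most
\[
C\,\Big|\frac{\gamma(1+3\epsilon)-\gamma(1+2\epsilon)}\epsilon-\frac{\gamma(1-2\epsilon)-\gamma(1-3\epsilon)}\epsilon\Big|.
\]
This tends to zero with $\epsilon$, since $\gamma$ is differentiable at $1$.
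\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $X$ be the vector of the $m$ draws, and let $F(X)$ be the value of $f$ on the set of its entries. Condition (S1) is again immediate.

\medskip\noindent\textbf{The value of $\kappa$.} Let $S$ be the set of the draws other than the $i$th and the $j$th, and put
\[
\nabla(x,y)=f(S\cup\{x,y\})-f(S\cup\{x\})-f(S\cup\{y\})+f(S)\le0 .
\]
The $(i,j)$ second difference equals
\[
\nabla(X_i,X_j)-\nabla(X_i',X_j)-\nabla(X_i,X_j')+\nabla(X_i',X_j').
\]
Each of these four values of $\nabla$ has mean $a(m)-2a(m-1)+a(m-2)$. So
\[
\kappa\le4m^2|a(m)-2a(m-1)+a(m-2)|.
\]

\medskip\noindent\textbf{The drift.} The variable $\E\{f(S_{2m})\mid X\}-f(S_m)$ has mean at least $\delta m$, and is at most $m\rho(S_m)$ by submodularity. It changes by at most two when one draw is changed. By the bounded differences inequality, $\P[\rho(S_m)<\delta/2]\le e^{-\delta^2m/8}$.

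\medskip\noindent\textbf{Condition (S2).} Put $k=\min\{|A_s|,\lfloor\delta m\rfloor\}$, and single out the $k$ smallest indices in $A_s$. Let $S^\circ$ be the set of the other $m-k$ entries of $X^{A_s}$, and let $S^*$ be the set of all its entries. Given $A_s$, these sets have the laws of $S_{m-k}$ and $S_m$. As $\ell$ is increasing, the event
\[
\mathcal G=\{\ell(S^\circ)\ge\delta,\ \rho(S^*)\ge\delta/2\}
\]
fails with probability at most $C_\delta m^{-4}$.

Condition on $X$, $A_s$ and $S^\circ$, and write $\ell=\ell(S^\circ)$. Call $e$ \emph{idle} if $f(S^\circ\cup\{e\})=f(S^\circ)$. By submodularity, adding idle elements to a superset of $S^\circ$ changes neither $f$ nor $\rho$. If $\ell=1$, then $\rho(S^*)=0$ and $\mathcal G$ fails.

Otherwise, the number $J$ of non-idle elements among the $k$ remaining draws is binomial with parameters $k$ and $1-\ell$. Given $J$, these elements are independent, with law $\nu$ conditioned on not being idle. On supersets of $S^\circ$, the drift for this conditioned law is $\rho/(1-\ell)$. For $k\ge1$ and $\ell\ge\delta$, Lemma \ref{lem:chain} therefore bounds the conditional probability of $\mathcal G\cap\{|f(S^*)-u|\le1\}$ by
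\[
\frac2\delta\cdot3(1-\ell)\cdot\frac C{\sqrt{k\ell(1-\ell)}}\le\frac{C_\delta}{\sqrt{k+1}}.
\]
The final bound is trivially valid for $k=0$ as well.

Since $\E(|A_s|+1)^{-1}\le1/(sm)$, we have $\E(k+1)^{-1/2}\le(\delta m)^{-1/2}+(sm)^{-1/2}$. Consequently
\[
Q_s\le\frac{C_\delta}{\sqrt{sm}}+\P[\mathcal G^c\mid X].
\]
Markov's inequality gives (S2), and Theorem \ref{thm:abstract} gives \eqref{fixedbound}.

\medskip\noindent\textbf{Rank functions.} Here $\ell=1-\rho$. Assume $a(m)\le(1-\delta)m$, and put $\delta'=\delta/4$ and $k=\lceil(1-\delta')m\rceil$. As $\rho$ is non-increasing, \eqref{mart} gives $k\rho(S_k)\le f(S_k)-V_k$. Outside an event of probability $C_\delta e^{-c_\delta m}$, the right hand side is at most $a(m)+\delta'm\le(1-3\delta')m$, and then $\ell(S_k)\ge2\delta'$. So \eqref{fixedhyp} holds with $\delta'$ in place of $\delta$ for $m\ge C_\delta$. For smaller $m$, the bound \eqref{fixedbound} is trivial.
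\end{proof}

\section{Appendix}

We show that if $\nu$ is uniform and $m^2\le RN$, then \eqref{fixedbound} also holds for $\widetilde Y=f(\widetilde S)$, where $\widetilde S$ is a uniform subset of size $m$. Constants now depend on $\delta$ and $R$, and we may assume that $m$ is large.

Let $D=m-|S_m|$ be the number of repeated draws. It is stochastically dominated by a binomial variable with parameters $m$ and $m/N$, so $\E D^2\le R+R^2$. Also $\P[D=0]\ge e^{-R}$. Take a uniform ordering of $E$ independent of $D$, and realize $S_m$ and $\widetilde S$ as its first $m-D$ and first $m$ terms. Then $Y=f(S_m)$ satisfies $Y\le\widetilde Y\le Y+D$, and $\widetilde Y$ is independent of $D$.

Condition (S2) at $s=1$ gives
\[
\P[|\widetilde Y-u|\le1]\le e^R\,\P[|Y-u|\le1]\le C/\sqrt m,
\]
and therefore
\[
0\le\P[Y\le u]-\P[\widetilde Y\le u]\le\P[u<\widetilde Y\le u+D]\le C/\sqrt m .
\]
The means and the standard deviations of $Y$ and $\widetilde Y$ differ by at most $(\E D^2)^{1/2}$, and $\Var Y\ge c_\delta m$. It follows that $d_K(\widetilde Y)\le d_K(Y)+C/\sqrt m$.

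\end{document}
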